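\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\ord}{ord}

\title{When Feedback Increases\\ Input-Constrained Erasure Channel Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
We study whether feedback increases the capacity of a memoryless erasure channel under an arbitrary irreducible finite-state input constraint. We give a necessary and sufficient condition for the feedback and non-feedback capacities to be equal. From it we deduce that feedback strictly increases the capacity at all sufficiently low erasure rates, unless all nonzero eigenvalues of the constraint graph have the same modulus. In particular, feedback increases the capacity of the binary erasure channel at low erasure rates under every nontrivial mixing constraint. For every mixing constraint that is not of finite type, and for a large class of finite-type constraints, the increase occurs at every erasure rate. The restriction to low rates cannot be removed in general: we construct a constraint for which feedback helps at low erasure rates and is useless at erasure rate $1/2$.
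\end{abstract}

\section{Introduction}

The channel considered in this paper is
\begin{equation}\label{channel}
Y_n=X_nE_n .
\end{equation}
The input $X_n$ lies in $\mathcal X=\{1,\dots,K\}$, and the output $0$ stands for an erasure. The binary variables $E_n$ are i.i.d.\ with \emph{erasure rate} $\eps=P(E_n=0)\in(0,1)$. We write $\delta=1-\eps$, we denote binary entropy by $H(\eps)$, and we use natural logarithms.

The input must obey an \emph{irreducible constraint} $\cS$, that is, the set of words labelling the paths of a finite, strongly connected, edge-labelled graph. Examples are the irreducible finite-type constraints, such as the $(d,k)$-run-length-limited (RLL) constraints, and the charge constraints, which are not of finite type. Every such $\cS$ has a canonical presentation $G$, its \emph{Shannon cover} \cite[Section 3.3]{LM}. Let $V$ be the state set of $G$, and let $\cF(s)$ be the set of infinite sequences that can be read from $s\in V$. We use three properties of $G$:
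\begin{itemize}
\item The edges leaving a state have distinct labels, so a word $w$ that can be read from $s$ leads to a well-defined state $sw$.
\item Distinct states have distinct sets $\cF(s)$.
\item Some word is \emph{synchronizing}: all paths with this label end at the same state.
\end{itemize}
Let $p$ be the period of $G$, so that $V$ splits into $p$ cyclic \emph{classes}. The constraint is \emph{mixing} if $p=1$. We say that $G$ has \emph{memory} $m\ge 1$ if any two paths of length $m$ that have the same label and start in the same class end at the same state. A mixing constraint has finite memory if and only if it is of finite type \cite[Section 3.4]{LM}. Finally, $\lambda$ denotes the Perron eigenvalue of the adjacency matrix of $G$, so that $\log\lambda$ is the noiseless capacity.

The capacity $C(\cS,\eps)$ is the supremum of the mutual information rate $I(X;Y)$ over stationary inputs supported on $\cS$. The feedback capacity $C_{FB}(\cS,\eps)$ is the capacity when $X_n$ may depend on $Y_1^{n-1}$. No formula is known for $C(\cS,\eps)$, even for the $(1,\infty)$-RLL constraint.

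Shannon \cite{Sh} proved that feedback does not increase the capacity of a memoryless channel. He asserted the same for channels whose state can be computed at the transmitter, a class that includes (\ref{channel}). The assertion is now known to be false \cite{SOP,LH,SPK2}. For the $(1,\infty)$-RLL erasure channel, Li and Han \cite{LH} proved $C<C_{FB}$ for small $\eps$ by comparing their asymptotics of $C$ with the formula for $C_{FB}$ of Sabag, Permuter and Kashyap \cite{SPK1}. Thangaraj \cite{Th} separated the two capacities of this channel by a dual bound. Feedback capacities were later found for the $(0,k)$-RLL and $(d,\infty)$-RLL constraints \cite{PSP,RK}. For the dicode erasure channel, Huleihel, Sabag, Permuter and Kostina \cite{HSPK} proved a separation at $\eps=1/2$ and gave numerical evidence for one at all rates. These separations treat one constraint at a time, and each compares an explicit feedback rate with an estimate of $C$.

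The main contribution of this paper is a separation for general constraints, obtained without computing either capacity. We prove that \emph{if the adjacency matrix of $G$ has an eigenvalue $\mu$ with $0<|\mu|<\lambda$, then}
$$
C(\cS,\eps)<C_{FB}(\cS,\eps)\quad\mbox{\emph{for all sufficiently small} }\eps>0 .
$$
The hypothesis holds whenever $\lambda^p$ is not an integer. For mixing binary constraints this settles the question at low erasure rates: feedback helps unless the constraint allows everything or has zero noiseless capacity. The rest of the paper is arranged as follows.

In Section~\ref{sec-criterion}, Theorem~\ref{criterion} characterizes the equality $C=C_{FB}$. It holds exactly when there is a Markov chain on $G$ that satisfies a cycle condition and under which future inputs cannot affect the receiver's expected log-posterior of the present state. A first application, Theorem~\ref{common}, gives $C<C_{FB}$ at every erasure rate when $G$ does not have finite memory. The proof uses the dynamic programming view of feedback capacity \cite{YKT,PCVW}. The cycle condition is the one that Thangaraj \cite{Th} imposes on test distributions. Testing equality by asking whether a feedback-optimal output can be produced without feedback goes back to work on POST channels \cite{PAW}; see also \cite{ZCW}.

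In Section~\ref{sec-low} we prove the main result, Theorem~\ref{main}. Equality along a sequence $\eps_n\to0$ turns out to force an identity for the maximum entropy chain at \emph{all} erasure rates. We let $\eps\to1$ in that identity and reach a contradiction by a divisibility argument for exponential polynomials.

In Section~\ref{sec-all} we show, for two broad families of finite-type constraints, that equality at even one erasure rate requires a finitely dependent Markov input. In Section~\ref{sec-examples} we show that Theorem~\ref{main} needs both its spectral hypothesis and its restriction to small $\eps$.

\section{A Key Criterion and a First Application}\label{sec-criterion}

We identify a state with the point mass at that state. We fix a multiple $N$ of $p$ such that any two states of the same class are joined by a path of length $N$.

\subsection{Strategies and Markov Chains}

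Let $\beta$ be a distribution on $V$. A \emph{strategy from $\beta$} is a joint law of $(S_0,X_1,E_1,X_2,E_2,\dots)$ such that $S_0\sim\beta$, $X_1^\infty\in\cF(S_0)$, and each $E_t$ is independent of $(S_0,X_1^t,E_1^{t-1})$. It is \emph{non-adaptive} if $E_1^\infty$ is independent of $(S_0,X_1^\infty)$. Put $S_t=S_{t-1}X_t$, and let $B_n$ be the conditional law of $S_n$ given $Y_1^n$. The directed information of the strategy is
$$
R_n=H(Y_1^n)-nH(\eps).
$$
Its maximum $R_n^*(\beta)$ over strategies from $\beta$ is concave in $\beta$, and the chain rule gives
\begin{equation}\label{dp}
R^*_{n+k}(\beta)=\max\big\{R_n+\EE R_k^*(B_n)\big\}.
\end{equation}
Hence $\max_\beta R_n^*(\beta)$ is subadditive and $\min_\beta R_n^*(\beta)$ is superadditive. They differ by at most $\log|V|+|V|\log K$, because $S_0$ has entropy at most $\log|V|$ and any state can be reached within $|V|$ steps. Their common growth rate is the feedback capacity (cf.\ \cite{PCVW,SPK1}). Indeed, the converse is Fano's inequality, and for achievability one uses deterministic strategies that return to their initial state as the letters of a memoryless channel. Thus
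\begin{equation}\label{bounded}
R_n^*(\beta)=nC_{FB}+O(1),\quad\mbox{uniformly in $n$ and $\beta$}.
\end{equation}
The function $J(\beta)=\liminf_n\,(R_n^*(\beta)-nC_{FB})$ is therefore bounded and concave. By (\ref{dp}), every strategy from $\beta$ satisfies
\begin{equation}\label{bellman}
J(\beta)\ge R_n-nC_{FB}+\EE J(B_n).
\end{equation}
Call the strategy \emph{tight} if equality holds for all $n$. The slack in (\ref{bellman}) is additive over consecutive blocks of time. So a tight strategy, conditioned on $Y_1^n$, is a tight strategy from $B_n$.

A \emph{chain} $M$ on $G$ assigns a strictly positive probability $M(s,a)$ to the edge with initial state $s$ and label $a$, with $\sum_aM(s,a)=1$. Let $M_a$ be the matrix with entries $M_a(s,sa)=M(s,a)$ and zeros elsewhere. The transition matrix $M_0=\sum_{a\in\mathcal X}M_a$ is also denoted by $M$. Let $P_\beta$ be the law of the labels when the chain starts from $\beta$. For an output word $y=y_1^n$ put
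$$
P_\beta(y)=\beta M_{y_1}\cdots M_{y_n}\mathbf 1,\qquad
\beta\cdot y=\frac{\beta M_{y_1}\cdots M_{y_n}}{P_\beta(y)} .
$$
Thus $P_\beta(y)$ is the probability that the input agrees with $y$ at the unerased positions, and $\beta\cdot y$ is the posterior law of $S_n$. Let $\cB(M)$ be the set of all $s\cdot y$ with $P_s(y)>0$. Each of its elements is supported in one class.

\begin{lemma}\label{forget}
Fix a chain $M$, and let $\beta,\beta'$ be supported in the same class.

a) There are $c>0$ and $\theta\in(0,1)$, depending only on $M$, with the following property. If $y=y'0^gy''$ with $g\ge N$, and $P_\beta(y),P_{\beta'}(y)>0$, then
$$
\left|\log\frac{P_\beta(y)}{P_{\beta'}(y)}-\log\frac{P_\beta(y')}{P_{\beta'}(y')}\right|\le c\,\theta^g .
$$

b) Let $\beta(s)>0$. For $x\in\cF(s)$ and $Y_t=x_tE_t$, the limit
$$
i_\beta(s,x)=\lim_{n\to\infty}\EE\log\frac{P_s(Y_1^n)}{P_\beta(Y_1^n)}
$$
exists uniformly in $x$, and so is continuous in $x$. Moreover $-c'\le i_\beta(s,x)\le-\log\beta(s)$, where $c'$ depends only on $M$ and $\eps$.
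\end{lemma}

\begin{proof}
The vectors $(\beta\cdot y')M^g$ and $(\beta'\cdot y')M^g$ are supported in the same class. By the Perron--Frobenius theorem, their entries on that class are bounded away from $0$ and differ by $O(\theta^g)$. This proves a).

Let $M_{\min}$ be the least edge probability, and let $\tau$ be the time at which the first run of $N$ erasures is completed. Since $P_s(Y_1^n)\ge M_{\min}^n$, part a) gives
$$
\tau\log M_{\min}-c\le\log\frac{P_s(Y_1^n)}{P_\beta(Y_1^n)}\le-\log\beta(s).
$$
These bounds are integrable and do not involve $x$. Arbitrarily long runs of erasures occur almost surely, so by a) the middle term converges almost surely, uniformly in $x$. Dominated convergence proves b).
\end{proof}

\subsection{The Criterion}

\begin{theorem}\label{criterion}
$C_{FB}(\cS,\eps)=C(\cS,\eps)$ if and only if some chain $M$ on $G$ satisfies the following two conditions.
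\begin{itemize}
\item[(C1)] For all $\beta\in\cB(M)$ and all $s$ with $\beta(s)>0$, the function $i_\beta(s,\cdot)$ is constant on $\cF(s)$. Its value is denoted by $i_\beta(s)$.
\item[(C2)] The edge weight $\varphi(s,a)=-\delta\log M(s,a)+\eps\, i_{s\cdot0}(sa)$ has the same mean on every cycle of $G$.
\end{itemize}
In that case the common mean is the capacity, and the stationary chain $M$ achieves it.
\end{theorem}

\begin{proof}
We begin with a consequence of (C1). Conditioning on $E_1$ in the definition of $i_\beta(s,x)$, with $x_1=a$, gives
\begin{equation}\label{recursion}
-\delta\log P_\beta(a)=\varphi(s,a)+i_\beta(s)-\delta\, i_{\beta\cdot a}(sa)-\eps\, i_{\beta\cdot0}(sa).
\end{equation}
Take any strategy from a state $s_0$ and put $b_t=s_0\cdot Y_1^t$. Summing (\ref{recursion}) along the trajectory yields
$$
-\EE\log P_{s_0}(Y_1^n)=\EE\sum_{t=1}^n\varphi(S_{t-1},X_t)-\EE\, i_{b_n}(S_n).
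$$
We have $b_t(S_t)\ge M_{\min}^N$ at time $0$ and after every run of $N$ erasures. Also $b_{t+1}(S_{t+1})\ge M_{\min}b_t(S_t)$ for all $t$. The time since the last such run has bounded mean, so $\EE\, i_{b_n}(S_n)=O(1)$ by Lemma~\ref{forget}. Let $Q_n$ be the law of $Y_1^n$ under the chain $M$ started at $s_0$, and let $Q'_n$ be its law under the given strategy. Then
\begin{equation}\label{rate}
R_n=\EE\sum_{t=1}^n\varphi(S_{t-1},X_t)-D(Q'_n\|Q_n)+O(1).
\end{equation}

Suppose that (C2) also holds, with common mean $\bar\varphi$. Then (\ref{rate}) gives $R_n\le n\bar\varphi+O(1)$ for every strategy, and $R_n=n\bar\varphi+O(1)$ for the chain $M$. Hence $C_{FB}\le\bar\varphi\le C$. This proves sufficiency and the last assertion.

For necessity, assume $C_{FB}=C$. The information rate is an affine, upper semicontinuous function of the stationary input law. Hence some ergodic two-sided input $X$ achieves $C$.

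\medskip
\noindent\textbf{Step 1: every word of $\cS$ has positive probability under $X$.}
Suppose that $w\in\cS$ has probability $0$. Choose $L$ such that every state is the start of a closed path of length $L$ whose label contains $w$. Choose a path with label $X_1^n$, and insert such a closed path after its $T$-th edge, where $T$ is independent and uniform on $\{1,\dots,n\}$. Let $Y'$ be the output of this non-adaptive strategy of length $n+L$. By stationarity,
$$
H(Y'|T)\ge(n+L)H(\eps)+nC .
$$
With probability $\delta^L$, independently of $T$, no inserted symbol is erased. In that event $w$ occurs in $Y'$, and each occurrence meets the inserted block, so at most $2L$ values of $T$ are possible. Therefore $I(T;Y')\ge\delta^L\log(n/(2L))-\log2$, and
$$
R_{n+L}\ge nC+\delta^L\log n-O(1).
$$
This contradicts (\ref{bounded}).

\medskip
\noindent\textbf{Step 2: some chain $M$ is tight from every $\beta\in\cB(M)$.}
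By Step 1 and ergodicity, a synchronizing word occurs almost surely in $X_{-\infty}^t$. So this past determines a state $S_t$. Given $Y_{-\infty}^0$, the pair $(S_0,X_1^\infty)$ defines a non-adaptive strategy from the conditional law of $S_0$. For this strategy the two sides of (\ref{bellman}) have the same expectation, by stationarity and because $H(Y_1^n|Y_{-\infty}^0)=n(H(\eps)+C)$. It is therefore almost surely tight.

Any two tight non-adaptive strategies from a state $s$ coincide. To see this, choose between them by a fair coin $U$. For the mixture, $R_n$ exceeds the average of its two values by $I(U;Y_1^n)$, and $\EE J(B_n)$ is at least the average of its two values by concavity. Thus (\ref{bellman}) forces $I(U;Y_1^n)=0$. Considering outputs without erasures, we see that the two input laws agree.

Every state $s$ is the end of some synchronizing word $w$. When $Y_{-\infty}^0$ ends with $w$, the conditional law of $S_0$ is the point mass at $s$. Since $X$ and $E$ are independent, the law $\nu_s$ of $X_1^\infty$ given $X_{1-|w|}^0=w$ is the unique tight non-adaptive strategy from $s$. In particular it does not depend on $w$. Put $M(s,a)=\nu_s(X_1=a)$, which is positive on edges by Step 1. The word $wa$ is synchronizing and ends at $sa$, so $\nu_s=P_s$. Thus $M$ is tight from every state and, by conditioning, from every $\beta\in\cB(M)$.

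\medskip
\noindent\textbf{Step 3: $M$ satisfies (C1).}
Fix $\beta\in\cB(M)$, a state $s$ with $\beta(s)>0$, and two words $w,w'$ of length $k$ that can be read from $s$. For small real $t$, consider the non-adaptive strategy that uses $P_r$ from each state $r\ne s$, and from $s$ uses
$$
P_s+t\big(P_s(\,\cdot\,|X_1^k=w)-P_s(\,\cdot\,|X_1^k=w')\big).
$$
Let $\Phi_n(\beta,t)$ be the right side of (\ref{bellman}) for this strategy, and let $I_n(t)=I(S_0;Y_1^n)$.

With probability tending to $1$, the block $Y_{k+1}^n$ contains an unerased synchronizing word. In that event $B_n$ is a function of $Y_1^n$ that depends neither on $t$ nor on the initial law. Since $J$ is bounded, as $n\to\infty$ we have
\begin{align}
\Phi_n(\beta,t)&=I_n(t)+\beta(s)\Phi_n(s,t)+\sum_{r\ne s}\beta(r)J(r)+o(1),\label{split}\\
\Phi_n(s,t)+\Phi_n(s,-t)&=2J(s)-2I(U;Y_1^n)+o(1).\label{mid}
\end{align}
In (\ref{mid}) the initial state is $s$, and the fair coin $U$ chooses between $t$ and $-t$. We have $I(U;Y_1^n)\le I(U;X_1^k)\le c_1t^2$, with $c_1$ independent of $n$ and $t$. As $\Phi_n(s,-t)\le J(s)$, equation (\ref{mid}) gives $\Phi_n(s,t)\ge J(s)-2c_1t^2-o(1)$. As $\Phi_n(\beta,t)\le J(\beta)=\Phi_n(\beta,0)$, equation (\ref{split}) then gives
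$$
I_n(t)\le I_n(0)+2c_1t^2+o(1).
$$
On the other hand, nonnegativity of relative entropy gives
$$
I_n(t)\ge\EE\log\frac{P_{S_0}(Y_1^n)}{P_\beta(Y_1^n)},
$$
where the expectation is under the perturbed strategy, with equality at $t=0$. Letting $n\to\infty$, we obtain
$$
t\,\beta(s)\Big(\EE_{P_s}[i_\beta(s,X)\,|\,X_1^k=w]-\EE_{P_s}[i_\beta(s,X)\,|\,X_1^k=w']\Big)\le2c_1t^2 .
$$
Since $t$ may have either sign, the two conditional expectations are equal. This holds for all $k,w,w'$, so continuity of $i_\beta(s,\cdot)$ gives (C1).

\medskip
\noindent\textbf{Step 4: $M$ satisfies (C2).}
Let $\eta$ be the stationary edge distribution of $M$. Tightness and (\ref{rate}) give $\langle\eta,\varphi\rangle=C$. Let $\eta_0$ be the empirical edge distribution of a cycle. For small $|t|$, the vector $\eta'=\eta+t(\eta_0-\eta)$ is the stationary edge distribution of a chain $M'$. Apply (\ref{rate}) to $M'$, and bound the output divergence by the input divergence:
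$$
C\ge\langle\eta',\varphi\rangle-\sum_{s,a}\eta'(s,a)\log\frac{M'(s,a)}{M(s,a)}=C+t\big(\langle\eta_0,\varphi\rangle-C\big)-O(t^2).
$$
Hence $\langle\eta_0,\varphi\rangle=C$.
\end{proof}

\subsection{Constraints with Infinite Memory}

The support of $s\cdot y$ is the set of endpoints of the paths from $s$ that are consistent with $y$. It does not depend on $M$. We call such a set an \emph{uncertainty set}.

\begin{theorem}\label{common}
Suppose that some uncertainty set $W$ has $|W|\ge2$ and $\bigcap_{r\in W}\cF(r)\ne\emptyset$. Then $C(\cS,\eps)<C_{FB}(\cS,\eps)$ for every $\eps\in(0,1)$. The hypothesis holds whenever $G$ does not have finite memory, and in particular for every mixing constraint that is not of finite type.
\end{theorem}

\begin{proof}
Suppose that $M$ satisfies (C1), and let $\beta\in\cB(M)$ have support $W$. We evaluate $\sum_r\beta(r)i_\beta(r)$ in two ways. Using one sequence common to all the sets $\cF(r)$, Jensen's inequality shows that the sum is at most $0$. Averaging $i_\beta(r,x)$ over $x\sim P_r$ shows that it equals $\lim_nI(S_0;Y_1^n)$ for the chain started from $\beta$. This limit is positive, because the laws $P_r$ have distinct supports. The contradiction and Theorem~\ref{criterion} prove the first assertion.

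If $G$ does not have finite memory, there are arbitrarily long pairs of equally labelled paths that start in one class and never meet. So there are distinct states $r,r'$ in a class $V_0$ and a nonempty word $w$ with $rw=r$ and $r'w=r'$. The class $V_0$ is an uncertainty set, as is seen by taking $y=0^N$. So is the set $V_0w^n$ of states reached from $V_0$ by reading $w^n$. These sets decrease with $n$ and stabilize at a set $W\supseteq\{r,r'\}$ with $Ww=W$. Then $w$ can be read from every state of $W$ and permutes $W$. Hence $www\cdots$ lies in $\cF(s)$ for all $s\in W$.
\end{proof}

\begin{remark}
The dicode erasure channel is (\ref{channel}) with a ternary constraint in which two of the letters alternate and the third may be inserted freely. This constraint is mixing and not of finite type. Feedback therefore increases its capacity at every erasure rate, as the computations in \cite{HSPK} indicated.
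\end{remark}

\section{Input-Constrained Erasure Channel with Low Erasure Rate}\label{sec-low}

This section proves the main theorem.

\begin{theorem}\label{main}
Let $\cS$ be an irreducible constraint. If the adjacency matrix of its Shannon cover has an eigenvalue $\mu$ with $0<|\mu|<\lambda$, then there is $\eps_0>0$ such that
$$
C(\cS,\eps)<C_{FB}(\cS,\eps)\qquad\mbox{for all }\eps\in(0,\eps_0).
$$
\end{theorem}

\begin{corollary}\label{binary}
The conclusion of Theorem~\ref{main} holds whenever $\lambda^p$ is not an integer. For a mixing binary constraint, it holds if and only if $0<\log\lambda<\log2$.
\end{corollary}

\begin{proof}
The eigenvalues of modulus $\lambda$ are simple and equal $\lambda$ times the $p$-th roots of unity. If all other eigenvalues vanish, the $p$-th power of the adjacency matrix has trace $p\lambda^p$. Then the algebraic integer $\lambda^p$ is rational, hence an integer. This proves the first assertion.

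A mixing binary constraint has $p=1$ and $1\le\lambda\le2$. If $\lambda=1$, both capacities vanish. If $\lambda=2$, the input is unconstrained and both equal $\delta\log2$.
\end{proof}

\subsection{Rigidity}

Fix a chain $M$. Choose a multiple $q\ge|V|$ of $N$ such that the multiplicative group $\Gamma$ generated by the $q$-th powers of the nonzero eigenvalues of $M$ is torsion-free. This is possible because a finitely generated abelian group has a finite torsion subgroup. Let $\cR$ be the ring of \emph{exponential polynomials}
$$
f(j)=\sum_{\gamma\in\Gamma}p_\gamma(j)\gamma^j,\qquad j\ge1,
$$
where the sum is finite and the $p_\gamma$ are complex polynomials. If $\Gamma$ has rank $r$, then $\cR\cong\mathbb C[t,z_1^{\pm1},\dots,z_r^{\pm1}]$. So $\cR$ is a unique factorization domain, and its units are the sequences $c\gamma^j$ with $c\neq0$. We write $\ord_\varpi f$ for the multiplicity of a prime $\varpi$ in $f$, and $\sigma$ for the automorphism $\sigma f(j)=f(j+1)$. Let $\cR_1$ be the set of those $f\in\cR$ that take positive values and equal $1$ plus terms with $|\gamma|<1$.

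The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{algebra}
a) Let $f,f_1,\dots,f_k\in\cR_1$, $g\in\cR$ and $c_1,\dots,c_k\in\mathbb R$. Suppose that
$$
\sum_ic_i\log f_i(j)=\frac{g(j)}{f(j)}\qquad\mbox{for all large }j.
$$
Then $\sum_ic_i\ord_\varpi f_i=0$ for every prime $\varpi$. If the $c_i$ are integers, then $\sum_ic_i\log f_i(j)=0$ for all $j\ge1$.

b) For every prime $\varpi$, the primes $\sigma^n\varpi$, $n\in\mathbb Z$, are pairwise non-associate.
\end{lemma}

For a state $u$, put $\beta_j=uM^{qj}$ for $j\ge1$ and $\beta_\infty=\lim_j\beta_j$. We suppress $u$ in the notation. These vectors are supported in the class of $u$, where their entries are at least $M_{\min}^N$. For a finite set $A$ of positive integers and $v\in\mathcal X^A$ with $P_{\beta_\infty}(X_A=v)>0$, define
$$
f_{A,v}(j)=\frac{P_{\beta_j}(X_A=v)}{P_{\beta_\infty}(X_A=v)} .
$$
The Jordan form of $M$ shows that $f_{A,v}\in\cR_1$; the nilpotent part does not contribute, since $q\ge|V|$. Also $f_{A+q,v}=\sigma f_{A,v}$. For a sequence $x$ that can be read from the class of $u$, and $Y_t=x_tE_t$, put
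$$
L_j(M,\eps,x)=\lim_{n\to\infty}\EE\log\frac{P_{\beta_j}(Y_1^n)}{P_{\beta_\infty}(Y_1^n)} .
$$
If $x\in\cF(s)$, this equals $\lim_{k\to\infty}i_{\beta_k}(s,x)-i_{\beta_j}(s,x)$. Therefore (C1) implies the following condition, whichever multiple $q$ of $N$ is used to define $\beta_j$:
\begin{itemize}
\item[(C1$'$)] For all $u$, all $j\ge1$ and all $s$ in the class of $u$, the function $L_j(M,\eps,\cdot)$ is constant on $\cF(s)$.
\end{itemize}

The next lemma is the source of all the contradictions below. Its sums converge absolutely by Lemma~\ref{forget}a).

\begin{lemma}\label{rigid}
Fix $u$, $\kappa\ge1$ and $\Delta\ge0$. Let $\cA$ be the family of all sets of $\kappa$ positive integers with diameter at most $\Delta$, and let $(w_A)_{A\in\cA}$ be bounded positive weights. Suppose that for every $j\ge1$ and every $s$ in the class of $u$, the sum
$$
\sum_{A\in\cA}w_A\log f_{A,x_A}(j)
$$
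is constant in $x\in\cF(s)$. Then $f_{A,v}=1$ for all $A\in\cA$ and all $v$.
\end{lemma}

\begin{proof}
Suppose that some $f_{A,v}\ne1$. It tends to $1$, so it is not a unit, and it has a prime factor $\varpi_0$.

Every member of $\cA$ has the form $A'+qn$ with $n\ge0$ and $\min A'\le q$. There are only finitely many pairs $(A',v)$ of this kind. The prime $\sigma^k\varpi_0$ divides $f_{A'+qn,v}$ if and only if $\sigma^{k-n}\varpi_0$ divides $f_{A',v}$. By Lemma~\ref{algebra}b), this confines $k-n$ to a fixed finite set. Take $k$ large and put $\varpi=\sigma^k\varpi_0$. Then the set of pairs $(A,v)$ with $\varpi\mid f_{A,v}$ is finite and nonempty, and all these sets $A$ lie in an interval $(N,N']$. Define
$$
\omega(x)=\sum_{A\in\cA}w_A\ord_\varpi f_{A,x_A}.
$$
This function depends only on $x_{N+1}^{N'}$ and is positive for some $x$.

We claim that $\omega$ is constant. Let $x$ and $x'$ label two paths that start in the class of $u$. Change the first $N$ edges of the second path so that it starts at the same state as the first. Change it also after time $N'$, so that it merges with the first. This does not alter $\omega(x')$. Now $x$ and $x'$ lie in one set $\cF(s)$ and differ in finitely many places. The hypothesis gives a finite linear relation among logarithms, and Lemma~\ref{algebra}a) with $g=0$ gives $\omega(x)=\omega(x')$.

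Let $\omega>0$ be the constant value. Taking its expectation under $P_{\beta_j}$, we obtain
$$
\omega=\sum_{A,v}w_A\,(\ord_\varpi f_{A,v})\,P_{\beta_\infty}(X_A=v)\,f_{A,v}(j)\qquad\mbox{for all }j\ge1 .
$$
This is an identity in $\cR$, and every term on the right is divisible by $\varpi$. So $\varpi$ divides a nonzero constant, which is impossible.
\end{proof}

\subsection{From Low Erasure Rates to All Erasure Rates}

Let $\xi$ be the right Perron eigenvector of the adjacency matrix, and let
$$
\hat M(s,a)=\frac{\xi(sa)}{\lambda\,\xi(s)}
$$
be the maximum entropy chain \cite{Pa}. In this subsection $q$ and $\cR$ are those of $\hat M$.

\begin{lemma}\label{lowtoall}
Suppose that $G$ has memory $m$, and that $C(\cS,\eps_n)=C_{FB}(\cS,\eps_n)$ for a sequence of positive numbers $\eps_n\to0$. Then $\hat M$ satisfies (C1\/$'$) for every $\eps\in(0,1)$.
\end{lemma}

\begin{proof}
Let $M^{(n)}$ be the chain given by Theorem~\ref{criterion} at $\eps_n$, and let $\pi_n$ be its stationary distribution. Its entropy rate is
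$$
\log\lambda-\sum_s\pi_n(s)\,D\big(M^{(n)}(s,\cdot)\,\|\,\hat M(s,\cdot)\big),
$$
and this is at least $C(\cS,\eps_n)$. Moreover $C(\cS,\eps)\ge(1-\eps)\log\lambda$. As in \cite[Theorem 2.2]{LH}, this holds because under $\hat M$ each unerased symbol has entropy at least $\log\lambda$ given the earlier symbols. So the sum above is $O(\eps_n)$. It follows that every limit point of $\pi_n$ is stationary for $\hat M$, so the entries of $\pi_n$ stay away from $0$. Pinsker's inequality now gives
\begin{equation}\label{close}
M^{(n)}-\hat M=O(\sqrt{\eps_n}).
\end{equation}

Stop the output as soon as $m$ consecutive symbols are unerased, and let $T$ be the set of unerased positions up to that time. A possible value of $T$ has $a(T)=\max T-|T|$ erasures and probability $w_T(\eps)=\eps^{a(T)}(1-\eps)^{|T|}$. At the stopping time the state is known, so the likelihood ratio does not change afterwards. Hence
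\begin{equation}\label{series}
L_j(M,\eps,x)=\sum_Tw_T(\eps)\log f_{T,x_T}(j;M).
\end{equation}
The logarithms are uniformly bounded for $M$ near $\hat M$. For each $a$ there are finitely many $T$ with $a(T)=a$, and for complex $\eps$,
$$
\sum_{a(T)=a}|w_T(\eps)|=|\delta|^m\Big(|\eps|\big(1+|\delta|+\dots+|\delta|^{m-1}\big)\Big)^a .
$$
For $\eps\in[0,1)$ the expression raised to the power $a$ equals $1-\delta^m<1$. So (\ref{series}) is analytic in $\eps$ on a complex neighborhood of $[0,1)$.

Fix $u$, a state $s$ in its class, and $x,x'\in\cF(s)$. Near $\eps=0$ write
$$
L_j(\hat M,\eps,x)-L_j(\hat M,\eps,x')=\sum_{i\ge0}\alpha_i(j)\eps^i .
$$
By analyticity, it suffices to show that every $\alpha_i(j)$ is zero. By (\ref{series}), each sequence $\alpha_i$ is a finite integer combination of logarithms of elements of $\cR_1$.

Consider the partial derivatives of positive order of $\log f_{T,v}(j;M)$ with respect to the free edge probabilities, evaluated at $\hat M$. Each has the form $g(j)/f(j)$ for large $j$, with $g\in\cR$ and $f\in\cR_1$. Indeed, $f_{T,v}(j;M)=uM^{qj}h(M)$, where the column vector $h(M)$ is analytic in $M$ and independent of $j$. Further, $\sum_jz^jM^{qj}=(I-zM^q)^{-1}$. The derivatives of this matrix at $\hat M$ are rational in $z$, with poles only at reciprocals of nonzero eigenvalues of $\hat M^q$. So each derivative of $M^{qj}$ agrees for large $j$ with a matrix over $\cR$.

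Fix $\ell$. Take these derivatives for all orders from $1$ to $2\ell+1$, all $T$ with $a(T)\le\ell$, and $v\in\{x_T,x'_T\}$. Let $\mathcal U$ be their real span, regarded as a space of sequences on $j\ge j_1$. For $j_1$ large, every element of $\mathcal U$ has the form $g/f$.

By (C1$'$) we have $L_j(M^{(n)},\eps_n,x)=L_j(M^{(n)},\eps_n,x')$. In (\ref{series}), discard the terms with $a(T)>\ell$, and expand the remaining logarithms about $\hat M$ to order $2\ell+1$. By (\ref{close}), there are $\rho_n\in\mathcal U$ such that, for each fixed $j\ge j_1$,
\begin{equation}\label{quotient}
\sum_{i=0}^\ell\eps_n^i\,\alpha_i(j)+\rho_n(j)=O(\eps_n^{\ell+1}).
\end{equation}
The space $\mathcal W$ spanned by $\mathcal U$ and $\alpha_0,\dots,\alpha_\ell$ is finite-dimensional, so finitely many values of $j$ determine its elements. Hence (\ref{quotient}) holds in any norm on $\mathcal W$. In the quotient $\mathcal W/\mathcal U$ it says that a polynomial of degree at most $\ell$ is $O(\eps_n^{\ell+1})$ along the sequence $\eps_n$. This polynomial is zero, so $\alpha_0,\dots,\alpha_\ell\in\mathcal U$. Lemma~\ref{algebra}a) now gives $\alpha_i(j)=0$ for all $i\le\ell$ and all $j\ge1$. Since $\ell$ is arbitrary, the lemma follows.
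\end{proof}

\subsection{High Erasure Asymptotics}

Call a finite set $A$ \emph{informative} for $M$ if $f_{A,v}\ne1$ for some $u$ and $v$. If $G$ has memory $m$, then
\begin{equation}\label{inform}
\mbox{$M$ has an eigenvalue $\mu$ with $0<|\mu|<1$}\ \Longrightarrow\ \mbox{$\{1,\dots,m\}$ is informative.}
\end{equation}
Indeed, $X_1^m$ and the initial class determine $S_m$. If $\{1,\dots,m\}$ were not informative, then $uM^{qj+m}$ would be independent of $j$ for every $u$, and so would $\mu^{qj+m}$.

\begin{lemma}\label{high}
Suppose that $G$ has finite memory and that a fixed chain $M$ satisfies (C1\/$'$) for every $\eps\in(0,1)$. Then every eigenvalue of $M$ has modulus $0$ or $1$.
\end{lemma}

\begin{proof}
Suppose not. By (\ref{inform}) there are informative sets. Let $\kappa\ge1$ be their least size.

We first show that an informative set $A$ of size $\kappa$ has diameter at most $\kappa q$. Suppose that two consecutive elements $a<a'$ of $A$ satisfy $a'-a>q$. Put $A_1=A\cap[1,a]$ and $A_2=A\setminus A_1$. Given $S_a=r$, the law of $X_{A_2}$ is the law of $X_{A_2-a-q}$ for the chain started from $rM^q$. Since $|A_2|<\kappa$, we may replace $rM^q$ by $\lim_jrM^{qj}$, which depends only on the class of $r$. The factor contributed by $A_2$ therefore cancels from $f_{A,v}$. This gives $f_{A,v}=f_{A_1,v_{A_1}}=1$, a contradiction.

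Let $\cA$ be as in Lemma~\ref{rigid}, with $\Delta=\kappa q$. Fix $u$, $j$ and $x$. Let $d_1<d_2<\cdots$ be the unerased positions, and put
$$
A=\{d_1,\dots,d_\kappa\},\qquad \Lambda=\lim_{n\to\infty}\log\frac{P_{\beta_j}(Y_1^n)}{P_{\beta_\infty}(Y_1^n)} .
$$
One of the $\kappa+1$ runs of erasures before $d_{\kappa+1}$ has length at least $d_{\kappa+1}/(\kappa+1)-1$. Apply Lemma~\ref{forget}a) to this run twice, once for $Y$ and once for $Y$ with all symbols after $d_\kappa$ erased. This gives
$$
|\Lambda-\log f_{A,x_A}(j)|\le c_2\,\theta^{\,d_{\kappa+1}/(\kappa+1)},
$$
with $c_2$ independent of $\eps$. If the run is shorter than $N$, the estimate holds because both terms are bounded.

Each value of $(d_1,\dots,d_{\kappa+1})$ has probability at most $\delta^{\kappa+1}$, and at most $d^\kappa$ values have $d_{\kappa+1}=d$. Taking expectations, we find that as $\delta\to0$,
$$
L_j(M,\eps,x)=\delta^\kappa\sum_{A\in\cA}\eps^{\max A-\kappa}\log f_{A,x_A}(j)+O(\delta^{\kappa+1}).
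$$
Divide by $\delta^\kappa$ and let $\delta\to0$. By (C1$'$), the hypothesis of Lemma~\ref{rigid} holds for every $u$, with all weights equal to $1$. So no set in $\cA$ is informative, contrary to the choice of $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{common} we may assume that $G$ has finite memory. If the conclusion fails, then Lemmas~\ref{lowtoall} and~\ref{high} show that every eigenvalue of $\hat M$ has modulus $0$ or $1$. But $\lambda\hat M$ is similar to the adjacency matrix, so $\mu/\lambda$ is an eigenvalue of $\hat M$. This is a contradiction.
\end{proof}

\begin{remark}
The bound $C(\cS,\eps)\ge(1-\eps)\log\lambda$ used above is the erasure analogue of Wolf's conjecture. As stated in \cite[Remark 2.3]{LH}, that conjecture says that the $(d,k)$-RLL binary symmetric channel with crossover probability $\alpha$ has capacity at least $(1-H(\alpha)/\log2)\log\lambda$. In this form it fails for every $\alpha\in(0,1/2)$ when $k=\infty$ and $d$ is large. Indeed, the rarer letter has frequency at most $1/(d+1)$, so the capacity is at most
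$$
H\Big(\alpha+\frac{1-2\alpha}{d+1}\Big)-H(\alpha)=O(1/d).
$$
On the other hand $\log\lambda\ge\log(d+1)/(2d+1)$, as one sees by placing the rarer letter once among the first $d+1$ positions of each block of length $2d+1$.
\end{remark}

\section{Input-Constrained Erasure Channel with Arbitrary Erasure Rate}\label{sec-all}

In this section $\cS$ is mixing and of finite type. Join two states $s,s'$ if $\cF(s)\cap\cF(s')\ne\emptyset$, and call $\cS$ \emph{overlapping} if the resulting graph on $V$ is connected.

\begin{theorem}\label{findep}
Let $\cS$ be a mixing finite-type constraint that has memory $1$ or is overlapping. If $C(\cS,\eps)=C_{FB}(\cS,\eps)$ for some $\eps\in(0,1)$, then the chain $M$ of Theorem~\ref{criterion} is finitely dependent: some power of its transition matrix has identical rows.
\end{theorem}

\begin{proof}
Since $M$ is aperiodic, it suffices to exclude eigenvalues $\mu$ with $0<|\mu|<1$. We do so by means of (\ref{inform}).

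If the memory is $1$, then (\ref{series}) reads
$$
L_j(M,\eps,x)=\sum_{n\ge1}\delta\eps^{n-1}\log f_{\{n\},x_n}(j).
$$
By (C1$'$) and Lemma~\ref{rigid}, the set $\{1\}$ is not informative.

If $\cS$ is overlapping, (C1$'$) makes $L_j(M,\eps,\cdot)$ constant on $\bigcup_s\cF(s)$. Let $Q_n$ and $Q'_n$ be the laws of $Y_1^n$ for the chain started from $\beta_j$ and from $\beta_\infty$. The mean of $L_j$ under $P_{\beta_j}$ is $\lim_nD(Q_n\|Q'_n)\ge0$. Its mean under $P_{\beta_\infty}$ is $-\lim_nD(Q'_n\|Q_n)\le0$. So both limits vanish. The divergences are nondecreasing in $n$, so $Q_n=Q'_n$ for all $n$, and no set is informative.
\end{proof}

The trace argument in the next proof is the one that excludes finitely dependent Markov colorings in Holroyd and Liggett \cite{HL}, a special case of a theorem of Schramm.

\begin{corollary}\label{runs}
Let $\cS$ be as in Theorem~\ref{findep}, with positive noiseless capacity. If at most one letter can be repeated indefinitely, then $C(\cS,\eps)<C_{FB}(\cS,\eps)$ for every $\eps\in(0,1)$.
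\end{corollary}

\begin{proof}
Otherwise $M$ has trace $1$, by Theorem~\ref{findep}. The trace is the total probability of the loops of $G$. By finite memory no two loops have the same label, so there is at most one loop. It must have probability $1$. Then $G$ consists of this loop alone, and the noiseless capacity is $0$.
\end{proof}

For example, the corollary applies to every bound on the length of runs of equal letters when $K\ge3$. Here any two states admit a common continuation beginning with a third letter. It also applies to the $(d,k)$-RLL constraints with $d<k<\infty$, in which consecutive states admit a common continuation.

\section{Input Constraints without Feedback Gain}\label{sec-examples}

We first note that Theorem~\ref{main} needs a spectral hypothesis.

\begin{example}
Identify $\mathcal X$ with a finite vector space, and suppose that the words of each length in $\cS$ form a subspace, as for a convolutional code. Let $D$ be the set of unerased positions in $\{1,\dots,n\}$, and let $\cS_D$ be the projection of the allowed words onto $D$. Every strategy has $R_n\le\EE\log|\cS_D|$. The uniform input is stationary and attains this bound. So $C=C_{FB}$ for all $\eps$.
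\end{example}

A mixing constraint that is covered by neither Theorem~\ref{common} nor Theorem~\ref{main} is of finite type and has a single nonzero eigenvalue. It is then shift equivalent to a full shift, so all its high powers are conjugate to unconstrained shifts \cite[Chapter 7]{LM}. Thus, among mixing constraints, feedback can be useless at arbitrarily low erasure rates only for recodings of an unconstrained input.

The restriction to small $\eps$ is needed as well.

\begin{theorem}\label{sporadic}
There is a mixing constraint $\cS$ of memory $1$ such that $C(\cS,\eps)<C_{FB}(\cS,\eps)$ for all sufficiently small $\eps>0$, while
$$
C(\cS,1/2)=C_{FB}(\cS,1/2)=\tfrac{15}{4}\log2 .
$$
\end{theorem}

\begin{proof}
Put
$$
(g_1,g_2,g_3)=(4,2,1),\qquad (r_{ij})=\begin{bmatrix}1&2&0\\1&0&2\\4&0&8\end{bmatrix}.
$$
The letters are the tuples $(i,l,a,b)$ with \emph{type} $i\in\{1,2,3\}$, $1\le l\le g_i$ and $a,b\in\mathbb Z_8$. The letter $(j,l',a',b')$ may follow $(i,l,a,b)$ if and only if $a'-b\in\{0,\dots,r_{ij}-1\}$ modulo $8$.

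A letter of type $i$ has $8r_{ij}g_j$ successors of type $j$. The matrix $(r_{ij}g_j)$ has characteristic polynomial $t(t^2-12t+16)$. Hence $\lambda=48+16\sqrt5$.

Define a probability distribution $\pi$ by giving each letter of type $1$, $2$, $3$ the mass $2^{-9}$, $2^{-9}$, $2^{-8}$, respectively. The total mass $\zeta(x)$ of the successors of a letter $x$ is then $1/8$, $1/8$, $1/2$ for the three types. In all cases
\begin{equation}\label{balance}
\sqrt{\zeta(x)}\,/\,\pi(x)=2^{15/2}.
\end{equation}
Consider the Markov chain that moves from $x$ to a successor $x'$ with probability $\pi(x')/\zeta(x)$. Its types form a Markov chain with transition matrix
$$
\frac12\begin{bmatrix}1&1&0\\1&0&1\\1&0&1\end{bmatrix}.
$$
Every row of the square of this matrix is $(1/2,1/4,1/4)$, which is the law of the type under $\pi$. Given the types, the coordinate $b$ is uniform after one step, so $(l,a,b)$ is uniform after two steps. Thus the law after two steps is exactly $\pi$, from every starting letter. In particular $\pi$ is stationary and $\cS$ is mixing. Corollary~\ref{binary} gives the strict inequality for small $\eps$.

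The probability that this stationary chain agrees with an output word $y$ at its unerased positions is
$$
P(y)=\prod_{t:\,y_t\ne0}\pi(y_t)\prod_{t:\,y_t\ne0,\ y_{t+1}\ne0}\frac1{\zeta(y_t)}
$$
for every $y$ that can occur. Every strategy has $R_n\le-\EE\log P(Y_1^n)$, with equality for the chain. Under every strategy, $(E_t,E_{t+1})$ is independent of $X_t$. Therefore
$$
-\EE\log P(Y_1^n)=\sum_{t=1}^n\EE\big[-\delta\log\pi(X_t)+\delta^2\log\zeta(X_t)\big]+O(1).
$$
At $\delta=1/2$, each summand equals $\frac{15}{4}\log2$ by (\ref{balance}).
\end{proof}

\begin{remark}
The proof of Theorem~\ref{main} gives no explicit value of $\eps_0$. We do not know whether, under its hypothesis, the set of erasure rates with $C=C_{FB}$ is always finite. Nor do we know whether this set is empty for every nontrivial mixing binary constraint.
\end{remark}

\section*{Appendix}\appendix

\section{Proof of Lemma~\ref{algebra}}\label{app}

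a) The idea is Liouville's classical observation that a logarithmic derivative has simple poles, while the derivative of a rational function has none. To use it, we first turn the hypothesis into a formal identity.

Suppose that a finite sum $\sum_{|\gamma|\ge\eta}p_\gamma(j)\gamma^j$ is $O(\eta_1^j)$ for some $\eta_1<\eta$. Then all the $p_\gamma$ vanish, since otherwise its generating function would have a pole inside its disc of convergence.

Let $\hat\cR\supseteq\cR$ be the ring of formal sums $\sum_\gamma p_\gamma(j)\gamma^j$ that have, for each $\eta>0$, only finitely many nonzero terms with $|\gamma|\ge\eta$. For $f=1-h\in\cR_1$, the series
$$
1/f=\sum_{k\ge0}h^k,\qquad\log f=-\sum_{k\ge1}h^k/k
$$
define elements of $\hat\cR$. Since $h(j)$ decays exponentially, they are asymptotic expansions of the corresponding sequences: keeping the terms with $|\gamma|\ge\eta$ leaves an error $O(\eta_1^j)$ with $\eta_1<\eta$. By the preceding paragraph, the identity $\sum_ic_i\log f_i=g/f$ holds in $\hat\cR$.

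Identify $\cR$ with $\mathbb C[t,z_1^{\pm1},\dots,z_r^{\pm1}]$. The derivations $\partial/\partial t$ and $z_l\,\partial/\partial z_l$ extend termwise to $\hat\cR$. For any one of them, say $\partial$, we obtain
\begin{equation}\label{residue}
\sum_ic_i\frac{\partial f_i}{f_i}=\partial\Big(\frac gf\Big).
\end{equation}
After clearing denominators this is an identity in $\cR$, so it holds in the fraction field of $\cR$.

Represent the prime $\varpi$ by an irreducible polynomial, and choose $\partial$ for a variable that occurs in it. Then $\varpi\nmid\partial\varpi$. The left side of (\ref{residue}) equals $(\sum_ic_i\ord_\varpi f_i)\,\partial\varpi/\varpi$ plus an element of nonnegative order. So it has order $-1$ unless $\sum_ic_i\ord_\varpi f_i=0$. The right side cannot have order $-1$: its order is nonnegative if $\ord_\varpi(g/f)\ge0$, and it is $-k-1$ if $\ord_\varpi(g/f)=-k<0$. This proves the first assertion.

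If the $c_i$ are integers, then $\prod_if_i^{c_i}$ has order $0$ at every prime, so it is a unit $c\gamma^j$. It tends to $1$, and hence equals $1$ for all $j\ge1$.

\medskip
b) Suppose that $\sigma^n\varpi=c\gamma_0^j\,\varpi$ with $n\ne0$, where $\varpi=\sum_\gamma p_\gamma(j)\gamma^j$. The finite set of those $\gamma$ with $p_\gamma\ne0$ is then invariant under multiplication by $\gamma_0$. Since $\Gamma$ is torsion-free, $\gamma_0=1$. Thus $p_\gamma(j+n)\gamma^n=c\,p_\gamma(j)$ for each such $\gamma$. Comparing leading coefficients gives $\gamma^n=c$, so only one $\gamma$ occurs. Its polynomial $p_\gamma$ is periodic and therefore constant. Hence $\varpi$ is a unit, a contradiction. \qed

\end{document}
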